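# Causal Two-Derivative Lagrangians for Isolated Charged Massive Fields: Spin 2 and Higher in Gravitating Constant Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The string-derived Lagrangians for a charged massive spin-2 field in a constant electromagnetic background require either 26 dimensions or additional propagating scalars. We give a Lagrangian that needs neither. It contains only a symmetric tensor, and differs from the minimally coupled Fierz-Pauli Lagrangian by non-derivative terms given in closed form. Under explicit algebraic conditions it is causal in any dimension $d\geq3$, on every background with covariantly constant Ricci tensor and field strength. In four-dimensional flat space it is causal and ghost-free for all electric fields, and for magnetic fields up to the instability threshold. For every integer spin in four dimensions, we then construct a causal two-derivative Lagrangian on locally symmetric spacetimes with weak curvature and a weak covariantly constant field. Its coefficients are convergent series in the background.

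## 1. Introduction

Coupling a massive spin-2 field to electromagnetism is a problem as old as its free Lagrangian [1]. With minimal coupling and a Pauli term, the constraints survive only for gyromagnetic ratio $g=1/2$ [2], and that theory is acausal [3,4]. The open bosonic string provides a causal Lagrangian with $g=2$ in a constant field, but only in 26 dimensions [5,6]. Its dimensional reduction contains an extra scalar [7]. Benakli, Daniel and Ke obtained an explicit four-dimensional Lagrangian from the open superstring [8]. There the spin-2 field mixes with two scalars, which are separated from it only on shell. The removal of such fields is listed as an open problem in [9].

More is known about field equations than about Lagrangians. Consistent equations exist for all integer spins in a constant field [6], and for neutral fields on symmetric spaces [10]. For spin 2 they exist when the Ricci tensor is covariantly constant [10] and, with charge, on Einstein spaces with covariantly constant field strength [11]. Gauge-invariant Lagrangians for a single integer spin have been constructed to second order in the field strength [12,13], and to first order in the curvature of a symmetric Einstein space [12]. All-order Lagrangians with non-polynomial mass terms exist for spin 3/2 in flat space [14]. Chiral fields avoid the constraints altogether, but reality and parity are then not manifest [15]. Finally, a neutral spin-2 field can keep its constraints on an arbitrary metric [16,17], although this does not imply causality.

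The first question of this paper is whether the scalars of [7,8] are needed. They are not: it is enough to replace the metric in one trace of the mass term by a matrix square root. The resulting Lagrangian also allows the constant field to gravitate. It applies to solutions of the Einstein-Maxwell equations, such as $AdS_2\times S^2$, which are not Einstein spaces.

The second question is whether two derivatives and the fields of the free theory still suffice for higher spins. We show that they do in four dimensions, to all orders in both curvature and field strength. The possible obstructions lie in a cohomology group of the complexified mass shell, and this group vanishes.

Sections 2 and 3 answer these two questions. Section 4 proves the absence of ghosts in flat space.

## 2. A square-root deformation of the Fierz-Pauli mass term

We work in $d\geq3$ dimensions with a mostly plus metric $g_{mn}$. The real two-form $\epsilon_{mn}$ is the charge times the field strength, and

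$$[D_m,D_n]\,\xi^p=R^p{}_{qmn}\xi^q+i\epsilon_{mn}\xi^p,\qquad \mathrm{Ric}_{mn}=R^p{}_{mpn}. \tag{2.1}$$

Rank-2 tensors are multiplied as matrices. On charged tensors we use the Lichnerowicz operator with a $g=2$ Pauli term, $\Delta=D^2-M^2+q$, where

$$(qt)_{m_1\dots m_r}=\sum_a(2i\epsilon-\mathrm{Ric})_{m_a}{}^p\,t_{\dots p\dots}+2\sum_{a<b}R_{m_a}{}^p{}_{m_b}{}^q\,t_{\dots p\dots q\dots}. \tag{2.2}$$

Define the matrices

$$\mu=M^2+2\,\mathrm{Ric},\qquad A=\mu-3i\epsilon,\qquad T=\left(\mu+9\,\epsilon\mu^{-1}\epsilon\right)^{1/2}. \tag{2.3}$$

We assume that $\mu$ is invertible and that the matrix under the root has no eigenvalue in $(-\infty,0]$. The principal root $T$ is then real and symmetric. The Hermitian matrix $A$ is invertible, because $T^2=A^{\mathsf T}\mu^{-1}A$.

For a complex symmetric tensor $h_{mn}$ with trace $h$, the Lagrangian is

$$\boxed{\;\mathcal L=\bar h^{mn}\Delta h_{mn}-\tfrac12\,\bar h\,\Delta h+2\,\bar C^mC_m+\tfrac12\,\bar\chi\chi\;} \tag{2.4}$$

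with

$$C_n=D^mh_{mn}-\tfrac12D_nh,\qquad \chi=T^{mn}h_{mn}.$$

Without background, $T=M$ and (2.4) is the Fierz-Pauli Lagrangian.

Suppose that $\nabla\mathrm{Ric}=0$ and $\nabla\epsilon=0$. For a solution of the Einstein-Maxwell equations, with any cosmological constant, a covariantly constant field strength implies both. Suppose also that the constant

$$\kappa=M^2-\frac{\operatorname{tr}\mu}{6}-\frac{\operatorname{tr}T^2}{3}+\frac{(\operatorname{tr}T)^2}{2(d-2)} \tag{2.5}$$

is not zero. Its free value is $2M^2(d-1)/(d-2)$. We will show that the Euler-Lagrange equations are then equivalent to

$$\Delta h_{mn}=0,\qquad C_n=0,\qquad \chi=0, \tag{2.6}$$

and that they propagate $(d+1)(d-2)/2$ complex degrees of freedom causally.

### Two properties of the wave operator

The following properties are standard in the neutral case [18]. We derive them with the charge included.

Let $\mathcal F_{mn}$ denote $[D_m,D_n]$ acting on a charged tensor $\psi$. Commuting derivatives gives

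$$D^2D_m\psi=D_mD^2\psi+\mathrm{Ric}_m{}^aD_a\psi-2\mathcal F_{ma}D^a\psi+(\nabla^a\mathcal F_{am})\psi .$$

The terms of (2.2) that involve the index $m$ cancel the second and third terms on the right. On any background, therefore,

$$\Delta D_m\psi-D_m\Delta\psi=\left(\nabla^a\mathcal F_{am}-\nabla_mq\right)\psi . \tag{2.7}$$

For a scalar or a vector, the contracted Bianchi identity expresses the right side through $\nabla\mathrm{Ric}$ and $\nabla\epsilon$, so it vanishes on our backgrounds. If the full Riemann tensor is covariantly constant, it vanishes for every rank.

Next, let $\omega\cdot$ denote the action of a two-form on tensors as a Lorentz generator. At a point, choose a basis $\omega_i$ of the span of the two-forms $R_{mnpq}v^pw^q$. Pair symmetry gives $R_{mnpq}=c^{ij}\omega_{i\,mn}\omega_{j\,pq}$ with $c$ symmetric, and (2.2) becomes

$$q=2i\,(\epsilon\cdot)+c^{ij}(\omega_i\cdot)(\omega_j\cdot). \tag{2.8}$$

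By the Ricci identity, each $\omega_i\cdot$ annihilates every covariantly constant tensor. Hence *$\Delta$ commutes with every covariantly constant linear map that commutes with $\epsilon\cdot$*.

In particular $[\omega_i,\epsilon]=0$, so $\epsilon\cdot$ annihilates the Riemann and Ricci tensors. The matrices $\mu,\epsilon,A,T$ thus commute with each other, and contraction or multiplication with them commutes with $\Delta$.

### Equations of motion and constraints

Write $\hat h_{mn}=h_{mn}-\frac12g_{mn}h$ and introduce

$$(\mathcal G\xi)_{mn}=D_m\xi_n+D_n\xi_m,\qquad S=T-\frac{\operatorname{tr}T}{d-2}\,g,$$

so that $\hat S=T$. Adjoints are taken with the product $\int\bar h^{mn}\hat h'_{mn}$ on symmetric tensors, and with the usual products on vectors and scalars. Then $\Delta^\dagger=\Delta$ and $\mathcal G^\dagger=-2C$. The Euler-Lagrange equation is

$$\mathcal E(h)\equiv\Delta h-\mathcal GC+\tfrac12S\chi=0, \tag{2.9}$$

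where $h$ now denotes the full tensor, and the operator $\mathcal E$ is self-adjoint.

By (2.7), $\Delta$ commutes with $\mathcal G$, and hence with $C$. Equation (2.1) gives

$$C(\mathcal G\xi)=(D^2+\mathrm{Ric}-i\epsilon)\,\xi=(\Delta+A)\,\xi . \tag{2.10}$$

Applying $C$ to (2.9), we obtain the vector constraint from

$$C(\mathcal E)=-AC+\tfrac12TD\chi . \tag{2.11}$$

Contracting (2.9) with $T$ gives

$$\chi(\mathcal E)=(D^2-M^2)\chi-2D\cdot(TC)+\tfrac12\operatorname{tr}(TS)\,\chi . \tag{2.12}$$

To eliminate $C$ between these two equations, we use the mutually adjoint operators

$$\Sigma\phi=S\phi-\mathcal G(A^{-1}TD\phi),\qquad \Sigma^\dagger J=\chi(J)-2D\cdot\big(TA^{-1}C(J)\big).$$

With $N=TA^{-1}T$, they give

$$\Sigma^\dagger\mathcal E=\left[D^2-D_mN^{mn}D_n-M^2+\tfrac12\operatorname{tr}(TS)\right]\chi . \tag{2.13}$$

This is a constraint, rather than a second-order equation for an extra mode, exactly when the symmetric part of $N$ is the metric. The square root achieves this, since

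$$\tfrac12\left(A^{-1}+A^{-\mathsf T}\right)=A^{-1}\mu A^{-\mathsf T}=T^{-2}. \tag{2.14}$$

In flat space the choice $T=M$ would leave a second-derivative term of order $\epsilon^2$. This explains why our result does not conflict with [2,4], where the non-minimal coupling is linear in the field.

As the matrices commute, $N=1+3i\epsilon\mu^{-1}$. On a scalar,

$$D_mN^{mn}D_n=D^2+\tfrac32\operatorname{tr}(\epsilon\mu^{-1}\epsilon)=D^2+\tfrac16\left(\operatorname{tr}T^2-\operatorname{tr}\mu\right).$$

Using $\operatorname{tr}(TS)=\operatorname{tr}T^2-(\operatorname{tr}T)^2/(d-2)$, equation (2.13) reduces to

$$\Sigma^\dagger\mathcal E=-\kappa\,\chi . \tag{2.15}$$

Thus $\mathcal E=0$ implies $\chi=0$. Then (2.11) gives $C=0$, and (2.9) gives $\Delta h=0$. The converse is immediate, which proves (2.6).

In terms of $\hat h$, the system reads $\Delta\hat h_{mn}=0$, $D^m\hat h_{mn}=0$ and $S^{mn}\hat h_{mn}=0$. In flat space these are the equations of [5,8], except that the trace condition is corrected at order $\epsilon^2$.

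### Causality and degrees of freedom

Solving (2.11) and (2.15) for $C$ and $\chi$ and substituting in (2.9) gives the off-shell identity

$$\Pi\,\mathcal E=\Delta,\qquad \Pi=1+\tfrac12\,\mathcal GA^{-1}\mathcal G^\dagger+\frac1{2\kappa}\Sigma\Sigma^\dagger . \tag{2.16}$$

The differential operator $\Pi$ is self-adjoint and commutes with $\Delta$. Taking the adjoint gives $\mathcal E\,\Pi=\Delta$.

The principal part of $\Delta$ is the wave operator. On any globally hyperbolic region it therefore has unique retarded and advanced inverses $\Delta_\pm^{-1}$, supported in the causal future and past of the source [19]. By uniqueness they commute with $\Pi$. Hence

$$\mathcal E_\pm^{-1}=\Pi\,\Delta^{-1}_\pm \tag{2.17}$$

are two-sided retarded and advanced inverses of $\mathcal E$, with the same support property. No response to a source leaves the light cone.

To count the modes, take $\Delta\xi=0$ and $\Delta\phi=0$. Equation (2.10) and the value of $D_mN^{mn}D_n$ give

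$$C(\mathcal G\xi)=A\xi,\qquad C(\Sigma\phi)=0,\qquad \chi(\Sigma\phi)=-2\kappa\phi . \tag{2.18}$$

Every solution of $\Delta h=0$ therefore decomposes uniquely, by local operators, as

$$h=\Pi h+\mathcal G\xi+\Sigma\phi, \tag{2.19}$$

where $\Pi h$ solves (2.6). The constraints remove exactly one vector and one scalar. This leaves $(d+1)(d-2)/2$ degrees of freedom, which is five for $d=4$.

### Range of validity

In four-dimensional flat space, let $\pm E$ and $\pm iB$ be the eigenvalues of $\epsilon$, with $E,B\geq0$. The identity $(\epsilon^2+B^2)(\epsilon^2-E^2)=0$ gives

$$T=\frac{T_1T_2+M^2+9\epsilon^2/M^2}{T_1+T_2},\qquad T_1=\sqrt{M^2-\frac{9B^2}{M^2}},\qquad T_2=\sqrt{M^2+\frac{9E^2}{M^2}},$$

and (2.5) becomes

$$\kappa=\tfrac13\left(M^2+T_1^2+T_2^2+6T_1T_2\right)>0 . \tag{2.20}$$

The only restriction is $B<M^2/3$. Electric and null fields may have any strength.

On $AdS_2\times S^2$ with common radius $L$, put $\mu_\pm=M^2\pm2/L^2$. Equation (2.20) still holds, with $T_1^2=\mu_+-9B^2/\mu_+$ and $T_2^2=\mu_-+9E^2/\mu_-$. All our assumptions are met when $M^2L^2>2$ and $3B<\mu_+$.

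When $\kappa=0$, the adjoint of (2.15) shows that $\delta h=\Sigma\phi$ is a gauge symmetry. For a neutral field in de Sitter space with Hubble constant $H$, (2.5) vanishes at $\mu=(d-2)H^2$. This is the known partially massless point [20], and provides a check.

Finally, part of the derivation holds for an arbitrary metric and gauge field, wherever (2.3) is defined. The right side of (2.7) contains no derivative of $\psi$, so (2.11) acquires only terms algebraic in $h$. Equations (2.12) and (2.13) acquire terms with at most one derivative of $h$. The identity (2.14) does not require $\mu$ and $\epsilon$ to commute. Hence $C(\mathcal E)$ and $\Sigma^\dagger\mathcal E$ are always $d+1$ constraints free of second derivatives. This is a charged counterpart of the constraints of [16,17]. We do not claim causality on these general backgrounds.

## 3. A two-derivative Lagrangian for every integer spin

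We now take $d=4$ and a connected locally symmetric background, $\nabla R_{mnpq}=0=\nabla\epsilon$. We use the standard Stückelberg fields for spin $s\geq1$, obtained by reducing the five-dimensional Fronsdal field [21,22].

Let $I=(m,5)$, and write symmetric tensors as polynomials in an auxiliary vector $u^I$. The field $\varphi$ takes values in the space $\Phi$ of double-traceless polynomials of degree $s$. The gauge parameter $\lambda$ takes values in the space $\Lambda$ of traceless polynomials of degree $s-1$. Both are regarded as collections of four-dimensional tensors.

On $\Lambda$ we use the Fock product, in which $u$ and $\partial_u$ are adjoint. On $\Phi$ we use the same product with $1-\frac14u^2\partial_u^2$ inserted. Both forms, denoted $(\,,)$, are non-degenerate. For a five-momentum $P$, set

$$\rho_0(P)=\rho_0^IP_I=u\cdot P,\qquad \rho_0^\dagger(P)=P\cdot\partial_u-\tfrac12(u\cdot P)\,\partial_u^2 . \tag{3.1}$$

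These are mutually adjoint maps between $\Lambda$ and $\Phi$, and $\rho_0^\dagger(P)\rho_0(P)=P^2$.

Let $k=(\epsilon_{mn},R_{mnpq})/M^2$. We will show that for each $s$ there is a $\delta_s>0$ with the following property. If the components of $k$ are smaller than $\delta_s$ in some orthonormal frame, there are maps $\rho^I(k)=\rho_0^I+O(k)$, given by convergent Lorentz-covariant series, such that

$$\boxed{\;\mathcal L_s=(\varphi,\Delta\varphi)+(\mathcal R^\dagger\varphi,\mathcal R^\dagger\varphi),\qquad \mathcal R=-i\rho^mD_m+M\rho^5\;} \tag{3.2}$$

is invariant under $\delta\varphi=\mathcal R\lambda$ and propagates exactly $2s+1$ degrees of freedom causally. The action is real, and at $k=0$ it is the free one. The allowed backgrounds include weakly curved $AdS_2\times S^2$ and $dS_2\times S^2$. They also include symmetric plane waves of any amplitude, since a boost makes $k$ small.

The field equation is $(\Delta+\mathcal R\mathcal R^\dagger)\varphi=0$. As in other linear gauge theories with a Feynman gauge [23], gauge invariance follows from

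$$\Delta\mathcal R=\mathcal R\Delta,\qquad \mathcal R^\dagger\mathcal R=-\Delta . \tag{3.3}$$

The first relation is automatic. A covariant series in $k$ is covariantly constant, and it commutes with $\epsilon\cdot$ because $\epsilon\cdot k=0$. Both properties of $\Delta$ derived in Section 2 then apply.

For the second relation, split $D_mD_n$ into its symmetric part and $\frac12\mathcal F_{mn}$. It suffices to solve the algebraic equations

$$\tfrac12\left(\rho^{I\dagger}\rho^J+\rho^{J\dagger}\rho^I\right)=\eta^{IJ}+\frac{\delta_5^I\delta_5^J}{M^2}\left[\tfrac12\rho^{m\dagger}\rho^n\mathcal F_{mn}-q\right]_{\rm H}, \tag{3.4}$$

where H denotes the Hermitian part. Indeed, (3.4) makes $\mathcal R^\dagger\mathcal R+\Delta$ an anti-Hermitian matrix without derivatives. This operator is also self-adjoint, so it vanishes.

### Absence of obstructions

At $k=0$, (3.4) is solved by $\rho_0$. Its linearization there, contracted with $P_IP_J$, is the map

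$$\mathsf L:\ \delta\rho\ \longmapsto\ \rho_0^\dagger(P)\,\delta\rho(P)+\delta\rho^\dagger(P)\,\rho_0(P). \tag{3.5}$$

The main step is to show that *$\mathsf L$ is onto the Hermitian matrices on $\Lambda$ that are homogeneous quadratic in $P$*.

It is enough to write every such matrix $H$ as

$$H(P)=\rho_0^\dagger(P)\,Y(P)+Z(P)\,\rho_0(P), \tag{3.6}$$

with $Y$ and $Z$ linear in $P$. One then takes $\delta\rho=(Y+Z^\dagger)/2$. A multiple $P^2H_0$ is obtained with $Y=\rho_0H_0$, so we may work modulo $P^2$. This means working on the quadric $X=\{P^2=0\}\subset\mathbb{CP}^4$.

On $X$ we have a complex of vector bundles

$$\Lambda\otimes\mathcal O(-1)\ \xrightarrow{\ \rho_0\ }\ \Phi\otimes\mathcal O\ \xrightarrow{\ \rho_0^\dagger\ }\ \Lambda\otimes\mathcal O(1). \tag{3.7}$$

The first map multiplies by a non-zero polynomial in $u$, so it is injective for every complex $P\neq0$. The second is its transpose and is surjective. The cohomology is therefore a bundle $\mathcal V_s$ of rank

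$$\dim\Phi-2\dim\Lambda=(s+1)^2-s^2=2s+1 . \tag{3.8}$$

The traceless polynomials of degree $s$ in the three variables transverse to $P$ lie in $\ker\rho_0^\dagger$, and no non-zero one is a multiple of $u\cdot P$. By (3.8) they fill the fibre. So $\mathcal V_s$ is the $SO(5,\mathbb C)$-homogeneous bundle whose fibre has spin $s$ under the transverse $SO(3)$, with the rest of the stabilizer acting trivially. It follows that

$$\operatorname{End}\mathcal V_s=\mathcal V_0\oplus\mathcal V_1\oplus\dots\oplus\mathcal V_{2s}.$$

Consider the complex of homomorphisms from (3.7) to itself. Its term of degree $n$, for $-2\leq n\leq2$, is a sum of copies of $\mathcal O(n)$. Since (3.7) splits locally, its only cohomology sheaf is $\operatorname{End}\mathcal V_s$, in degree zero.

The canonical bundle of $X$ is $\mathcal O(-3)$, so Kodaira vanishing gives $H^i(X,\mathcal O(n))=0$ for $i>0$ and $n\geq-2$. The global sections of this complex therefore compute the cohomology of $\operatorname{End}\mathcal V_s$. Sections of $\mathcal O(n)$ are polynomials of degree $n$ modulo $P^2$, and the last differential is (3.6), up to a sign convention. Its cokernel is thus

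$$H^2(X,\operatorname{End}\mathcal V_s)=\bigoplus_{j=0}^{2s}H^2(X,\mathcal V_j).$$

We evaluate this with Bott's theorem [24]. Add half the sum of the positive roots to the highest weight of the fibre. If the result is orthogonal to a root, all cohomology vanishes. Otherwise the cohomology lies in a single degree, equal to the number of positive roots that have negative product with the result.

For $\mathcal V_j$ the shifted weight is $(0,j)+(\frac32,\frac12)$. The positive roots are $e_1$, $e_2$ and $e_1\pm e_2$, and only $e_1-e_2$ can give a negative product. Hence $H^2(X,\mathcal V_j)=0$ for every $j$, and $\mathsf L$ is onto.

### The all-order solution

Regard (3.4) as a polynomial equation for $\rho$, with $k$ ranging over all two-forms and algebraic curvature tensors. Finite-dimensional Lorentz representations are completely reducible, so $\ker\mathsf L$ has an invariant complement $U$. On $U$ the map $\mathsf L$ is invertible. The analytic implicit function theorem then gives a solution

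$$\rho(k)=\rho_0+\sum_{n\geq1}\rho_n(k),\qquad\rho_n(k)\in U, \tag{3.9}$$

with $\rho_n$ homogeneous of degree $n$. The series converges in a ball around $k=0$.

Each $\rho_n$ is obtained by applying $(\mathsf L|_U)^{-1}$ to a covariant expression in $k$ and the lower terms. By induction it is Lorentz covariant. The series therefore converges, and is covariant, on all Lorentz transforms of the ball. This establishes (3.3).

### Unitary gauge

Gauge invariance alone does not guarantee consistency [6]. We now show that the symmetry can be fixed locally and completely, by constructing a covariant differential operator $\mathcal K$ of finite order with

$$\mathcal K\mathcal R=1 . \tag{3.10}$$

The maximal minors of $\rho_0(P)$ have no common complex zero except $P=0$. By the Nullstellensatz, the ideal they generate contains all homogeneous polynomials of some degree $r+1$. By Cramer's rule, every matrix on $\Lambda$ that is homogeneous of degree $r+1$ then has the form $K(P)\rho_0(P)$. Now set $P_5=M$. In the free theory, $\mathcal K\mapsto\mathcal K\mathcal R$ thus maps the constant-coefficient operators of order at most $r$ onto those of order at most $r+1$.

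In the background, write all operators with symmetrized derivatives and covariantly constant coefficients. Reordering derivatives produces only powers of $k$. So $\mathcal K\mapsto\mathcal K\mathcal R$ is a linear map between the same finite-dimensional spaces of coefficients, and it depends analytically and covariantly on $k$. Restricted to an invariant complement of its kernel at $k=0$, it remains invertible for small $k$. After reducing $\delta_s$ if necessary, this gives a covariant solution of (3.10). Like $\mathcal R$, it commutes with $\Delta$.

The choice $\lambda=-\mathcal K\varphi$ reaches the gauge $\mathcal K\varphi=0$ and leaves no residual symmetry. Applying $\mathcal K$ to the field equation in this gauge gives $\mathcal R^\dagger\varphi=0$. The theory is therefore equivalent to

$$\Delta\varphi=0,\qquad\mathcal R^\dagger\varphi=0,\qquad\mathcal K\varphi=0 . \tag{3.11}$$

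With a compactly supported source obeying $\mathcal R^\dagger J=0$, the same step gives $\Delta\varphi=(1-\mathcal R\mathcal K)J$. The unique retarded solution is $(1-\mathcal R\mathcal K)\Delta_+^{-1}J$, which is supported in the causal future of $J$.

For the count, let $\Delta\lambda=\Delta\lambda'=0$. On $\varphi=\mathcal R\lambda+\mathcal K^\dagger\lambda'$ the two constraints take the values $\lambda'$ and $\lambda+\mathcal K\mathcal K^\dagger\lambda'$. This triangular map is invertible, so the constraints remove exactly two copies of $\Lambda$ from the solutions of $\Delta\varphi=0$. By (3.8), $2s+1$ degrees of freedom remain.

## 4. A positive norm in flat space

We now show that in four-dimensional Minkowski space the positive-frequency solutions of both theories have positive norm. For (2.4) this holds in every constant field with $B<M^2/3$. For (3.2) we take $\delta_s$ small enough that $(2s-1)B<M^2$. In the spin-2 case we write $(h,h')=\bar h^{mn}\hat h'_{mn}$.

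In both Lagrangians, the terms other than $(\varphi,\Delta\varphi)$ are quadratic in the constraints. They do not contribute to the Noether charge of a solution. The norm is therefore the Klein-Gordon form

$$\Omega(\varphi,\varphi')=-i\int(\varphi,\Delta\tilde\varphi'), \tag{4.1}$$

where $\tilde\varphi'$ is any smooth field equal to zero at early times and to $\varphi'$ at late times. If a differential operator $W$ commutes with $\Delta$, integration by parts in (4.1) gives

$$\Omega(W\psi,\varphi)=\Omega(\psi,W^\dagger\varphi). \tag{4.2}$$

For a non-null background, take both fields along $x^3$. The eigenvalues of $i\epsilon\cdot$ are $\sigma B+iwE$, where $\sigma$ is the spin along the axis and $w$ is the boost weight. Fix $p_3$ and the centre of the Landau orbit, and let $n\geq0$ be the Landau level. Our operators preserve $\ell=n-\sigma$: their coefficients are invariant under rotations about the axis, and $D_1\pm iD_2$ changes $n$ and $\sigma$ equally. Each component of $\Delta\varphi=0$ becomes

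$$\ddot\psi+\left[(p_3+Et)^2+m_\ell^2-2iwE\right]\psi=0,\qquad m_\ell^2=M^2+(2\ell+1)B . \tag{4.3}$$

Here $m_\ell^2>0$, because $\ell\geq-s$.

For $E=0$ the positive-frequency solution is $e^{-i\omega t}$. For $E>0$ we absorb $p_3$ into $t$ and take the outgoing solution

$$\psi\sim t^{-1/2-w-im_\ell^2/2E}\,e^{-iEt^2/2},\qquad t\to+\infty .$$

This is a parabolic cylinder function, and its asymptotic series can be differentiated. In both cases our operators preserve positive frequency.

At fixed $\ell$, the positive-frequency modes thus correspond to the polarizations with $\sigma\geq-\ell$. The form $(\,,)$ pairs $(\sigma,w)$ with $(\sigma,-w)$. Evaluating the Wronskian at late times shows that $\Omega$ equals $2\omega$, or $2E$, times the form $(\,,)$ on these polarizations.

The remaining backgrounds are similar. If $B=0$, we fix the transverse momentum instead of $\ell$. If the field is null, we choose a potential that depends on one null coordinate and fix the other three momenta. Then $\Delta$ is of first order in that coordinate, and $\Omega=2p\,(\,,)$, where $p>0$ is the light-cone momentum. In these two cases all polarizations occur, and the counts below are made without restriction on $\sigma$.

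**Spin 2.** The form $(h,h)$ has four negative directions, the components $h_{0i}$ and the trace. Their spins are $\sigma=1,0,-1,0$. By (2.18) and (4.2), the decomposition (2.19) is orthogonal, and

$$\Omega(\mathcal G\xi,\mathcal G\xi)=-2\,\Omega(\xi,A\xi),\qquad\Omega(\Sigma\phi,\Sigma\phi)=-2\kappa\,\Omega(\phi,\phi). \tag{4.4}$$

The matrix $A$ stays invertible as $\epsilon$ is scaled to zero, so $\bar\xi\cdot A\xi$ has the signature of the metric at each $\sigma$. The vector modes therefore contain negative directions with $\sigma=1,0,-1$. Since $\kappa>0$, the scalar supplies another with $\sigma=0$. At every $\ell$ these exhaust the negative directions, so $\Omega$ is positive definite on the physical modes.

**Spin $s$.** Take $P$ at rest, with $P^0=P^5=M$. The subspace $\rho_0(P)\Lambda$ is null. Its orthogonal space, divided by it, consists of the traceless spatial tensors and is positive definite. All these spaces are rotation invariant. At each $\sigma$, the number of negative directions in $\Phi$ is therefore the number of components of $\Lambda$.

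In the background, the modes $\mathcal R\lambda$ form a null subspace, by (3.3) and (4.2). By (3.10), its dimension at each $\ell$ equals the number of negative directions. Its orthogonal space is $\ker\mathcal R^\dagger$, so $\ker\mathcal R^\dagger/\operatorname{im}\mathcal R$ is positive definite. This quotient is the space of modes of (3.11).

In a pure magnetic field, the same counts leave one state for each $n\geq0$ and $|\sigma|\leq s$, with

$$\omega^2=M^2+p_3^2+(2n+1-2\sigma)B . \tag{4.5}$$

This is the spectrum of a single particle with $g=2$. For spin 2, the state $n=0$, $\sigma=2$ develops the Nielsen-Olesen instability [25] at $B=M^2/3$. It has $\ell=-2$, where there are no vector or scalar modes, so it also solves the equations of [5,8]. The Lagrangian (2.4) thus covers the whole range of magnetic fields in which those equations have a positive mass gap.

## 5. Conclusions

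A charged massive spin-2 field can propagate causally in a constant field with no companion fields, no critical dimension and no new derivative couplings. The Lagrangian (2.4) and its propagator (2.17) are explicit, and they remain valid when the field curves spacetime. In four dimensions, every integer spin has a causal two-derivative Lagrangian on weak locally symmetric backgrounds, with the field content of the free Stückelberg theory.

These results have definite limits. For $s\geq3$ the coefficients are given by a convergent recursion rather than in closed form, and we have not estimated $\delta_s$. Positivity of the norm has been proved only in four-dimensional flat space. On backgrounds that are not covariantly constant, we have established only the spin-2 constraints. The vanishing of the obstruction in Section 3 relies on the root system of $SO(5)$, so the case $s\geq3$, $d\geq5$ is not settled here, and we have not treated half-integer spins.
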